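# Arbitrary waveform synthesis in nonlinear acoustic multilayers of bounded thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which periodic waveforms can be produced from a given sound wave by a passive stack of two lossless fluids. The fluids only need different impedances, and one of them a nonzero quadratic nonlinearity. We prove that any smooth waveform with the period of the input and no greater power can be obtained, with arbitrary accuracy and without shocks. The result holds for the full equations of motion at small amplitude, during any prescribed number of transit times. In particular, a sinusoid can be converted into any of its harmonics with efficiency arbitrarily close to 100%. A thickness of 100 shock distances is enough, whatever the input, the target and the accuracy. For single-pass structures this is optimal up to a constant factor.

## 1. Introduction

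Sound in a homogeneous fluid has almost no dispersion. All its harmonics are phase matched, so an intense wave spreads its energy over the spectrum and forms a shock. Layering adds dispersion and offers a way to steer this process. Harmonic generation in fluid multilayers was analysed in [1]. Solitary waves and the inhibition of shocks in layered media were studied, mainly numerically, in [2,3].

Jiménez et al. [4] proposed to choose the band structure of a superlattice so as to obtain a desired waveform. Their simulations raise the second harmonic from 0.36 to 0.75 of the input amplitude, which is 56% of the power, at 3.3 shock distances. They also show a selective growth of the third harmonic. Other acoustic routes to efficient conversion use selective absorption [5] or resonant metasurfaces [6].

In optics, an isolated phase-matched interaction gives complete frequency doubling, but only in the limit of infinite length [7]. The work closest to our method is that of Zheng and Katsuragawa [8]. They showed numerically that plates which reset the relative phases can move photons along a ladder of Raman lines, with efficiency close to one. Arbitrary optical waveforms have been generated with driven modulators and all-pass filters [9], and the Burgers equation can be controlled by an external force [10]. We know of no earlier characterization of the waveforms that a passive acoustic multilayer can produce.

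Here we give one (Theorem 7). Every harmonic can be generated completely, and so can every mixture of harmonics with any phases. The required thickness stays bounded as the error tends to zero and as the target becomes more complicated. The proof includes all reflections and all nonlinear terms of the fluid equations.

Several tools are borrowed. The ladder comes from [8]. Isolating interactions by averaging a quadratic term over Fourier multipliers is an idea used by Tao [11]. Resonant chains with Fibonacci frequencies appear in [12]. Our filter lemma uses the bracket argument of ensemble control [13]; for coatings that do not reflect at finitely many frequencies, see [14].

Section 2 presents the model and justifies a reduced description. Section 3 shows how single interactions are selected and what they cost in length. Section 4 combines them to prove the main result, and Section 5 gives the conclusions.

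## 2. The model

### 2.1 The medium and its constitutive equations

Fluid $i=1,2$ has rest density $\rho_i$, sound speed $c_i$, nonlinearity coefficient $\beta_i$ and a smooth equation of state

$$\frac{\rho_i}{\rho}=1-\frac{p}{\rho_ic_i^2}+\beta_i\Big(\frac{p}{\rho_ic_i^2}\Big)^2+\cdots .$$

We assume only that $\rho_1c_1\ne\rho_2c_2$ and $\beta_1\neq0$.

We use Lagrangian coordinates, in which the interfaces are fixed. Time $t$ is measured in units of $1/\omega$, with $\omega$ the driving frequency, and position $x$ by the linear travel time. The units of pressure $p$ and velocity $u$ are $\rho_1c_1^2/\beta_1$ and $c_1/\beta_1$. The exact equations for plane waves are then

$$Zu_t+p_x=0,\qquad Z^{-1}\kappa(x,p)\,p_t+u_x=0 . \tag{1}$$

Here $Z=\rho_ic_i/\rho_1c_1$ and $\kappa(x,0)=1$. In fluid 1, $\kappa=1-2p+O(p^2)$. Both $p$ and $u$ are continuous at the interfaces.

The structure occupies $0\le x\le L$ and is at rest for $t\le0$. The source and the load are matched to fluid 1:

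$$\tfrac12(p+u)=\varepsilon\chi(\varepsilon t)f(t)\ \text{ at }x=0,\qquad p-u=0\ \text{ at }x=L. \tag{2}$$

The fixed smooth switch $\chi(\tau)\in[0,1]$ equals 0 for $\tau\le0$ and 1 for $\tau\ge1$. The reflected wave is $(p-u)/2$ at $x=0$. A sinusoid of amplitude $\varepsilon$ in fluid 1 has shock distance $1/\varepsilon$, to leading order.

A *waveform* is a smooth real $2\pi$-periodic function of zero mean, $w=\sum_{n\ge1}A_n\sin(n\theta+\phi_n)$. We put $\|w\|_s^2=\sum n^{2s}A_n^2$, and call $\|w\|^2=\|w\|_0^2$ its energy. Convergence of waveforms means convergence in all these norms.

### 2.2 Linear response of a finite stack

For a small wave proportional to $e^{int}$, a layer of thickness $d$ multiplies the vector $(p,iu)$ by

$$\exp(ndX_Z),\qquad X_Z=\begin{pmatrix}0&-Z\\1/Z&0\end{pmatrix}.$$

We call a finite stack of the two fluids, with thicknesses independent of $\varepsilon$, a *filter*.

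**Lemma 1.** *For any $M_1,\dots,M_N\in SL_2(\mathbb R)$ there is a filter whose transfer matrix at harmonic $n$ is $M_n$, for all $n\le N$.*

*Proof.* Write $X=X_1$ and $S=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. For fluid 2, $X_Z=\frac12(Z^{-1}+Z)X+\frac12(Z^{-1}-Z)S$, and the last coefficient is nonzero. So the Lie algebra generated by the $N$-tuples $(nX)_n$ and $(nX_Z)_n$ contains $(nS)_n$.

Since $[X,[X,S]]=-4S$, it contains $(n^{2j+1}S)_n$ for all $j\ge0$. By the Vandermonde determinant it contains the tuple with $S$ in any one position and zeros elsewhere. Further brackets give $[X,S]$ and $X$ in that position. The algebra is therefore all of $\mathfrak{sl}_2(\mathbb R)^N$.

If some elements generate the Lie algebra of a connected group, every group element is a finite product of exponentials of their real multiples [15]. Our exponentials are $2\pi$-periodic in $d$, so all thicknesses can be taken positive. ∎

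We need two choices, which may be multiplied together.

- $M_n=\exp(-\phi_nX)$ transmits harmonic $n$ without reflection and adds $\phi_n$ to its phase.
- $M_n=\mathrm{diag}(\lambda,1/\lambda)$, $0<\lambda\le1$, transmits the amplitude $\mu=2\lambda/(1+\lambda^2)$ and reflects $\sqrt{1-\mu^2}$.

Lemma 1 says nothing about $n>N$. However, the energy flux through a filter is constant, so its scattering matrix for the waves $(p\pm u)/2$ is unitary at every $n$. The filter thus acts on pairs of waveforms as an isometry of each norm $\|\cdot\|_s$. For a fixed filter, the field inside is bounded by a constant times the incoming amplitudes, uniformly in $n$.

### 2.3 Second-order model and its validity

Our structures consist of filters separated by *spacers* of fluid 1, of thickness about $\ell_j/\varepsilon$. In a spacer the leading-order model is the Burgers equation

$$w_\sigma=\Gamma(w):=ww_\theta . \tag{3}$$

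Its flow $w=B_\ell w_0$ is given by $w(\theta)=w_0(\theta+\ell w(\theta))$. It is defined and continuous on the open set of waveforms with $\ell\max w_0'<1$.

A *phase operator* $D$ adds an arbitrary phase to each harmonic. A *cascade* of length $\Sigma=\sum\ell_j$ is a composition

$$\mathcal C=D_JB_{\ell_J}\cdots D_1B_{\ell_1}D_0,\qquad \ell_j>0 .$$

**Proposition 2.** *Let $0<\mu\le1$, and let $\mathcal C$ be defined on $\lambda\mu f$ for all $\lambda\in[0,1]$. Fix $\delta>0$, $k\ge3$ and $T>\Sigma+1$. There are $J+1$ filters such that, for all small $\varepsilon$ and suitable spacers, $L=\Sigma/\varepsilon+O(1)$ and (1)–(2) has a smooth solution for $t\le T/\varepsilon$. For $\Sigma+1\le\varepsilon t\le T$ and $0\le j<k$,*

$$\big|\partial_t^j\big[p(L,t)-\varepsilon\,\mathcal C(\mu f)(t)\big]\big|\le\delta\varepsilon,\qquad \big|\partial_t^j\big[\tfrac12(p-u)(0,t)-\varepsilon\sqrt{1-\mu^2}f(t)\big]\big|\le\delta\varepsilon .$$

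*Proof.* **Step 1: profiles.** Take as ideal matrices those of Section 2.2 that realize $D_0,\dots,D_J$, with the attenuator $\mu$ placed in front of $D_0$. By Lemma 1, choose filters that have these matrices for $n\le N$.

In a spacer with $0\le\sigma\le\ell$, define right- and left-going waveforms, depending on the slow time $\tau$, by

$$w^+(\sigma,\tau)=B_\sigma w^+(0,\tau-\sigma),\qquad w^-(\sigma,\tau)=B_{\ell-\sigma}w^-(\ell,\tau-\ell+\sigma).$$

They satisfy $w^\pm_\tau\pm w^\pm_\sigma=w^\pm w^\pm_\theta$. Neighbouring spacers are coupled by the scattering matrices. The external inputs are $\chi(\tau)f$ on the left and 0 on the right, and all profiles vanish for $\tau\le0$. These rules determine the profiles recursively, in steps $\min\ell_j$ of $\tau$.

With the ideal matrices at all $n$, we have $w^-=0$ in every spacer. The output is then $\mathcal C(\mu\chi(\tau-\Sigma)f)$ and the reflection is $\sqrt{1-\mu^2}\chi(\tau)f$.

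Let $\mathcal S_N$ and $\mathcal S$ be the actual and ideal scattering operators of a filter, and let $\Pi_N$ project on $n\le N$. Both operators are isometries and they agree for $n\le N$. Hence

$$\|\mathcal S_N\tilde v-\mathcal Sv\|_s\le\|\tilde v-v\|_s+2\|(1-\Pi_N)v\|_s ,$$

however many layers the filter has.

The ideal profiles form compact subsets of the open domains of the $B_{\ell_j}$. By induction over the finitely many steps, the actual profiles exist and are smooth up to $\tau=T$ when $N$ is large. They converge to the ideal ones uniformly in $\tau$. Fix $N$ so that the outputs differ from the ideal ones by less than $\delta/2$, together with their $\theta$-derivatives of order less than $k$. From now on, constants may depend on the filters but not on $\varepsilon$.

**Step 2: approximate solution.** This is a weakly nonlinear expansion in the sense of [16]. Give a spacer starting at $x_0$ the thickness $d=2\pi\lceil\ell/2\pi\varepsilon\rceil$, and put

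$$\sigma=\ell(x-x_0)/d,\qquad\tau=\varepsilon t,\qquad\theta_\pm=t\mp(x-x_0).$$

Then $\partial_x\sigma=\varepsilon+O(\varepsilon^2)$, and $\theta_\pm\equiv t \pmod{2\pi}$ at both ends.

In fluid 1 the Riemann invariants $r^\pm=\frac12\big(\int_0^p\sqrt\kappa\,dp\pm u\big)$ obey $\sqrt\kappa\,r^\pm_t\pm r^\pm_x=0$, where $\sqrt\kappa=1-r^+-r^-$ up to quadratic terms. Set

$$r^\pm=\varepsilon w^\pm(\sigma,\tau,\theta_\pm)+\tfrac12\varepsilon^2\,w^\pm_\theta(\sigma,\tau,\theta_\pm)\,(\partial_\theta^{-1}w^\mp)(\sigma,\tau,\theta_\mp),$$

where $\partial_\theta^{-1}$ is the primitive of zero mean. Since $(\partial_t\pm\partial_x)\theta_\mp=2$, the second term cancels the cross term $-\varepsilon^2w^\mp w^\pm_\theta$. The other terms of order $\varepsilon^2$ cancel by the profile equations. The residual is $O(\varepsilon^3)$.

In a filter, take $\varepsilon$ times the linear periodic field produced by the incoming profiles at slow time $\varepsilon t$. Its residual is $O(\varepsilon^2)$, and it matches the adjacent spacers up to $O(\varepsilon^2)$. Remove this mismatch by adding a function that is affine in $x$ across the filter and vanishes at $x=0$ and $x=L$.

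The resulting pair $(p_a,u_a)$ is continuous, vanishes for $t\le0$ and satisfies (2) exactly. Its time derivatives are $O(\varepsilon)$. Its residual in (1), with all time derivatives up to order $k$, is bounded by a function $\varrho(x)$. This function is $O(\varepsilon^3)$ in the spacers and $O(\varepsilon^2)$ in the filters.

**Step 3: error.** After each layer is mapped onto $[0,1]$, (1)–(2) is a quasilinear hyperbolic system with nonzero speeds. Its boundary conditions determine the entering characteristic variables from the leaving ones. For such a system, smooth compatible data give a unique smooth solution. It continues as long as it stays in a compact part of the hyperbolic region and its first derivatives stay bounded [17].

Put $U_j=\partial_t^j(p-p_a)$ and $V_j=\partial_t^j(u-u_a)$. They are continuous across the interfaces, with $V_j=-U_j$ at $x=0$ and $V_j=U_j$ at $x=L$. Consider a time interval, starting at 0, on which

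$$|U_j|+|V_j|\le\varepsilon\qquad(j<k). \tag{4}$$

Write $\kappa=\kappa(x,p)$. Differentiating the error equations in $t$ gives, for $j\le k$,

$$Z\partial_tV_j+\partial_xU_j=h_j,\qquad Z^{-1}\kappa\,\partial_tU_j+\partial_xV_j=h_j',\qquad |h_j|+|h_j'|\le C\varrho+C\varepsilon\sum_{i\le k}|U_i| .$$

Indeed, apart from the residual, the right sides are multiples of $[\partial_t^j,\kappa]U_1$ and $\partial_t^j\big[(\kappa-\kappa(x,p_a))\partial_tp_a\big]$. Each product in these terms contains at most one factor $U_k$, and (4) bounds the lower derivatives. Also, the total derivatives $\kappa_t,\kappa_x$ are $O(\varepsilon)$ inside each layer.

Let $e_j=\frac12(\kappa U_j^2/Z+ZV_j^2)$. For a weight $q(x)$ of Morawetz type we have, in each layer,

$$\begin{aligned}&\partial_t(e_j+q\kappa U_jV_j)+\partial_x(U_jV_j+qe_j)-q'e_j\\&\qquad=\Big(V_j+\frac{q\kappa}{Z}U_j\Big)h_j+(U_j+qZV_j)h'_j+\frac{\kappa_t+q\kappa_x}{2Z}U_j^2+q\kappa_tU_jV_j .\end{aligned}$$

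Choose $q$ positive and small, constant in each spacer, and with $q'\le-c<0$ in the filters. Let it drop at each interface by a fixed factor, large enough that $qe_j$ cannot increase there. The filters are fixed, so $c$ is independent of $\varepsilon$.

All interface and end terms now have the dissipative sign. The quantity $\mathcal E=\sum_{j\le k}\int(e_j+q\kappa U_jV_j)\,dx$ is comparable to $\sum_j\int(U_j^2+V_j^2)\,dx$. In the filters we absorb the residual with the term $-q'e_j$. Young's inequality gives

$$\frac{d\mathcal E}{dt}\le C\varepsilon\mathcal E+\frac C\varepsilon\int_{\rm spacers}\varrho^2\,dx+C\int_{\rm filters}\varrho^2\,dx\le C\varepsilon\mathcal E+C\varepsilon^4 .$$

Thus $\mathcal E\le C\varepsilon^3$ for $t\le T/\varepsilon$. For $j<k$, the error equations then bound $\partial_xU_j$ and $\partial_xV_j$ in $L^2$ by $C\varepsilon^{3/2}$. The Sobolev inequality yields $|U_j|+|V_j|\le C\varepsilon^{3/2}$.

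For small $\varepsilon$ this improves (4). So the solution and the estimate persist up to $T/\varepsilon$. Together with Step 1, this proves the proposition. ∎

## 3. Harmonic generation in layered media

### 3.1 Nondispersive regime and a speed limit

For $w=\sum c_ne^{in\theta}$, with $A_n=2|c_n|$, Eq. (3) reads

$$c_n'=\frac{\mathrm in}2\sum_{i+j=n}c_ic_j . \tag{5}$$

Each term belongs to a *triad* $(a,b,a+b)$ of positive integers.

Take the input $\sin\theta$ and put $Y^2=\sum_{n\ge2}A_n^2$. The flow conserves energy, so (5) and the Cauchy–Schwarz inequality give

$$(Y^2)'=-(A_1^2)'\le A_1\sum_nA_nA_{n+1}\le Y\sqrt{1-Y^2}.$$

Phase operators do not change $Y$. Every cascade therefore obeys

$$Y\le\sin(\Sigma/2)\qquad(\Sigma\le\pi). \tag{6}$$

The same argument applies if the filters also attenuate some harmonics. Complete conversion in a single pass needs at least $\pi$ shock distances.

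### 3.2 Selection of a single triad

Let $\Gamma_{a,b}$ keep only the terms of (5) that belong to $(a,b,a+b)$. Its flow, the *triad flow*, changes at most three harmonics and conserves their energy. It is therefore defined for all data and all lengths.

**Lemma 3.** *Let $\Psi$ be a finite composition of phase operators and triad flows, of total length $\Sigma>0$. On any compact set of waveforms, $\Psi$ is a uniform limit of cascades of length $\Sigma$ defined on that set.*

*Proof.* Replacing $\Gamma$ by $D^{-1}\Gamma D$ multiplies the terms of a triad $(i,j,i+j)$ by $\exp[\pm\mathrm i(\phi_i+\phi_j-\phi_{i+j})]$.

For $a\ne b$, take $\phi_a=\psi_1$, $\phi_b=\psi_2$, $\phi_{a+b}=\psi_1+\psi_2$, and $\phi_n=\psi_3$ for all other $n>0$. For $a=b$, take $\phi_a=\psi_1$, $\phi_{2a}=2\psi_1$, and $\phi_n=\psi_3$ otherwise.

In both cases $\phi_i+\phi_j-\phi_{i+j}$ is a linear form in the $\psi$'s with integer coefficients between $-2$ and $4$. It vanishes identically only if $\{i,j\}=\{a,b\}$. Let each $\psi$ run over the five multiples of $2\pi/5$. We obtain finitely many fields $\Gamma_\iota=D_\iota^{-1}\Gamma D_\iota$, whose average is exactly $\Gamma_{a,b}$.

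Let $w$ follow these fields cyclically, each for a length $h$, so that $w'=\Gamma_{\iota(\sigma)}(w)$. Each step is $D_\iota^{-1}B_hD_\iota$, so this is a cascade. Let $v$ follow the triad flow and put

$$z(\sigma)=\int_0^\sigma(\Gamma_{\iota(\sigma')}-\Gamma_{a,b})(v(\sigma'))\,d\sigma' .$$

Each full cycle contributes $O(h^2)$, so $z=O(h)$ in every norm. With $\tilde v=v+z$, the error $e=w-\tilde v$ satisfies

$$e'=\Gamma_\iota(\tilde v+e)-\Gamma_\iota(\tilde v)+O(h).$$

We have $\Gamma(\tilde v+e)-\Gamma(\tilde v)=(\tilde v+e)e_\theta+e\tilde v_\theta$. For integer $s\ge2$, Leibniz's rule and one integration by parts give

$$\langle\Gamma(\tilde v+e)-\Gamma(\tilde v),e\rangle_s\le C(\|\tilde v\|_{s+1}+\|e\|_s)\|e\|_s^2 .$$

The same bound holds for $\Gamma_\iota$, because $D_\iota$ is an isometry.

By Gronwall's lemma, $\|e\|_s\le C(\|e(0)\|_s+h)$ when the right side is small, uniformly on compact sets of data. The case $s=2$ bounds $w_\theta$ and so excludes shocks. Since an initial error is allowed, the estimate can be applied to the factors of $\Psi$ in turn. ∎

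### 3.3 Transfer of quanta

Triad flows preserve sine series $\sum A_n\sin n\theta$. Introduce the numbers of quanta $I_n=A_n^2/n$. From (5), for $a\ne b$ and $a=b$ respectively,

$$I_{a+b}'=-I_a'=-I_b'=A_aA_bA_{a+b},\qquad I_{2a}'=-\tfrac12I_a'=\tfrac12A_a^2A_{2a}.$$

Changing the sign of the highest harmonic before and after the flow reverses its direction.

A *move* uses such a flow, with amplitudes $A_n\ge0$, to merge quanta of modes $a$ and $b$ into mode $a+b$, or to split them. If $\xi$ counts the quanta transferred, its length is

$$\int\frac{|d\xi|}{A_aA_bA_{a+b}}\quad(a\ne b),\qquad\qquad\int\frac{2\,|d\xi|}{A_a^2A_{2a}}\quad(a=b). \tag{7}$$

A move may start or end with one empty mode, which must be $2a$ if $a=b$. In that case the integral converges and the flow is not at an equilibrium.

We shall use four consequences.

**(a)** A move can be reversed with the same length.

**(b)** Extra quanta may be left as spectators in any modes. They can only decrease (7).

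**(c)** Merging $y$ quanta of modes $a\ne b$, while at least $z>0$ quanta remain in mode $a$, takes a length at most

$$\int_0^y\frac{d\xi}{\sqrt{ab(a+b)\,z\,(y-\xi)\,\xi}}=\frac{\pi}{\sqrt{ab(a+b)z}} . \tag{8}$$

**(d)** Starting from mode $a$ alone, with amplitude $A$, the triad $(a,a,2a)$ gives $A_{2a}=A\tanh(aA\sigma/2)$, as in [7].

### 3.4 Reaching arbitrarily high harmonics in bounded length

Fix $y>0$ and call $y$ quanta a *packet*. A packet in mode $n$ has energy $ny$. Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers.

**Lemma 4.** *For $k\ge4$, $F_k$ packets in mode $\nu$, with energy $E=\nu F_ky$, can be converted into one packet in mode $\nu F_{k-2}$ and one in mode $\nu F_{k-1}$. The length needed is at most $12.3/(\nu\sqrt E)$.*

*Proof.* First create $F_{k-2}$ packets in mode $2\nu$, which leaves $F_{k-3}$ in mode $\nu$. The converted fraction of the energy is $2F_{k-2}/F_k\le4/5$. By (d), this takes at most $2\,\mathrm{artanh}\sqrt{4/5}<2.89$, in units of $1/(\nu\sqrt E)$.

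Suppose that modes $\nu F_j$ and $\nu F_{j+1}$ hold $F_{k-j-1}$ and $F_{k-j}$ packets, as is now true for $j=2$. For $j\le k-3$, merge all packets of the lower mode with as many of the upper one. The upper mode keeps $F_{k-j-2}\ge1$ packets, and we obtain the same configuration with $j+1$ in place of $j$. By (8), the length in the same units is at most

$$\pi\Big(\frac{F_k}{F_jF_{j+1}F_{j+2}F_{k-j-2}}\Big)^{1/2}\le\pi\Big(\frac{8/3}{F_jF_{j+1}}\Big)^{1/2}.$$

Here we used $F_k\le F_{j+4}F_{k-j-2}$ and $F_{j+4}=2F_{j+2}+F_{j+1}\le\frac83F_{j+2}$.

The ratio of successive bounds is at most $\sqrt{2/5}$. Their sum is therefore at most

$$\pi\sqrt{8/3}\,\Big(\frac1{\sqrt2}+\frac{1/\sqrt6}{1-\sqrt{2/5}}\Big)<9.33 .$$

The configuration with $j=k-2$ is the required one. ∎

## 4. Nonlinear acoustic field management

### 4.1 Connecting two spectra

Moves are fast at high frequencies. We therefore collect the energy of each spectrum in two very high modes, and join the two spectra there.

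**Lemma 5.** *Let $(\alpha_n)$ and $(\alpha_n')$ be finitely supported nonnegative sequences of unit energy, and let $N$ be large enough. Suppose that the integers $m_n,m_n'\ge0$ ($n\le N$) depend on $y$ and satisfy*

$$nm_ny\to\alpha_n^2,\qquad nm'_ny\to\alpha_n'^2\quad(y\to0),\qquad \sum nm_n=\sum nm_n'=:K .$$

*For small $y$, moves of total length less than 96 lead from the state with $m_n+1$ packets in each mode $n\le N$ to the state with $m_n'+1$.*

*Proof.* One packet in each mode $n\le N$ is kept as a spare, and the others are called free. Note that $Ky\to1$.

The modes with $n\alpha_n<0.6$ carry energy at most $0.36\,\pi^2/6<0.6$. So the set $\mathcal G=\{n:n\alpha_n\ge0.6\}$ carries more than $0.4$. Let $\alpha=\alpha_\nu$ be the largest amplitude in $\mathcal G$. Define $\alpha'$ likewise for the other sequence, and put $\eta=\min(\alpha,\alpha')^2/200$. Take $N>100/\eta$, large enough to contain both supports.

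*Ladder step.* A packet in mode $P>N$ can absorb one packet from a mode $n\le N$ and move to $P+n$. Suppose that $i\ge1$ packets, including the spare, remain in mode $n$. By (8), this step or its reverse has length at most

$$\frac{\pi}{P\sqrt{n\,i\,y}} . \tag{9}$$

*Exchange.* Two packets in modes $P,Q$ can be moved to any modes $\tilde P,\tilde Q$ with the same sum, provided all four numbers are at least $\eta K$. Write $|P-\tilde P|=i_0N+i_1$ with $0\le i_1<N$. The descending packet emits $i_0$ packets into mode $N$, and the other one absorbs them. The same is then done with $i_1$ packets in mode 1.

We have $i_0\le K/N$ and $\sum_{i\le i_0}i^{-1/2}\le2\sqrt{i_0}$. By (9), the total length is at most

$$\frac{4\pi}{\eta K}\Big(\frac{\sqrt{K/y}}{N}+\sqrt{N/y}\Big)=\frac{4\pi}{\eta N}+o(1). \tag{10}$$

*Launch.* Apply Lemma 4 to $F_k$ free packets of mode $\nu$, where $F_k$ is the largest Fibonacci number not exceeding $m_\nu$. Since $F_k/F_{k+1}\to0.618\ldots$, their energy satisfies $E_0\ge0.6\alpha^2$ for small $y$. The length is at most

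$$\frac{12.3}{\nu\alpha\sqrt{0.6}}\le\frac{12.3}{0.6\sqrt{0.6}}<26.5 .$$

We now have two high packets, in modes $P$ and $Q$. By one exchange we arrange that $Q=\lfloor(P+Q)/100\rfloor$. Both modes are at least $\eta K$ before and after it.

*Absorption.* Let $S=(P+Q)y$ be the energy of the two high packets, so that $Py\ge0.99S$. Let $\gamma_n^2$ be the energy of the free packets left in mode $n\le N$, and put $R=\max_n n\gamma_n$. The packet $P$ repeatedly absorbs from a mode that attains this maximum, until no free packet is left there or in any other mode $n\le N$.

A step increases $S$ by $\Delta S=ny$. By (9), its length is at most

$$\frac{\pi}{P\gamma_n}\le\frac{\pi\,\Delta S}{0.99\,S\,R}. \tag{11}$$

There are two lower bounds for $R$. The bound $\gamma_n\le R/n$ gives the first. On $\mathcal G$ we also have $\gamma_n\le\alpha+o(1)$, and $\int_0^\infty\min(\alpha^2,R^2/x^2)\,dx=2\alpha R$ gives the second:

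$$Ky-S=\sum_n\gamma_n^2\le\frac{\pi^2}6R^2,\qquad\qquad0.4-S\le\sum_{n\in\mathcal G}\gamma_n^2\le(2\alpha+o(1))R .$$

Use the second bound for $S<0.2$ and the first for $S\ge0.2$. The sum of (11) is then bounded by a left Riemann sum with mesh at most $Ny$. Its only singular factor, $(Ky-S)^{-1/2}$, is increasing and integrable. As $y\to0$, the upper limit of the sum is at most

$$\frac{\pi}{0.99}\left[\int_{0.6\alpha^2}^{0.2}\frac{2\alpha\,dS}{S(0.4-S)}+\frac{\pi}{\sqrt6}\int_{0.2}^1\frac{dS}{S\sqrt{1-S}}\right].$$

The first integral is omitted if $0.6\alpha^2\ge0.2$. Otherwise it is at most

$$5\alpha\ln\frac{2}{3\alpha^2}\le\frac{10}{e}\sqrt{\frac23}<3.004 .$$

The second term equals $(2\pi/\sqrt6)\,\mathrm{artanh}\sqrt{0.8}<3.704$. So absorption takes less than 21.3 for small $y$.

*Joining.* Only the spares and two packets with $P+Q=K$ are left. The same procedure applied to the primed state leaves the spares and two packets with $P'+Q'=K$. One more exchange joins these two configurations. We then follow the primed procedure backwards. By (10), the total length is at most

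$$2(26.5+21.3)+\frac{12\pi}{\eta N}+o(1)<96 .\qquad∎$$

**Proposition 6.** *Let $f$ and $g$ be waveforms of unit energy, with $f$ of minimal period $2\pi$. For any $s$ and $\delta>0$ there is a composition $\Psi$ of phase operators and triad flows, of length less than 97, with $\|\Psi f-g\|_s<\delta$.*

*Proof.* Let $f_n,g_n\ge0$ be the harmonic amplitudes. A first phase operator turns $f$ into $\sum f_n\sin n\theta$, and a last one will supply the phases of $g$. Only the amplitudes remain to be matched.

Put $\alpha_n=\lambda f_n$ and $\alpha_n'=\lambda'g_n$ for $n\le N_0$, and zero for larger $n$. Here $\lambda<1$, and $\lambda'$ is chosen so that both sequences have the same energy $W$. For large $N_0$ and $\lambda$ close to 1, we have $W>0.99$. The sequences $\alpha_n'-g_n$ and $(f_n^2-\alpha_n^2)^{1/2}$ are then as small as we wish in $\|\cdot\|_s$.

Lengths scale inversely with amplitude. So Lemma 5 holds for these sequences, with some $N$ and with the bound $96/\sqrt W<96.5$.

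Next we populate all modes up to $N$. If modes $a$ and $b$ are occupied, an arbitrarily short move occupies $a+b$ without emptying them. The same is true of $|a-b|$ when $a\ne b$. The occupied modes of $f$ have greatest common divisor 1. Euclid's algorithm therefore reaches mode 1, and sums then reach $2,\dots,N$.

These finitely many moves can have total length less than $0.5$ and change the state as little as we wish. They give amplitudes $A_n>\alpha_n$ for all $n\le N$.

Take $m_n=\lfloor\alpha_n^2/ny\rfloor$ and $m_n'=\lfloor\alpha_n'^2/ny\rfloor$. Increase $m_1$ or $m_1'$ by a bounded amount so that $\sum nm_n=\sum nm_n'$. For small $y$, each mode $n\le N$ contains at least $m_n+1$ packets. Apply Lemma 5, and treat all remaining quanta as spectators.

The final squared amplitudes are $\alpha_n'^2+(A_n^2-\alpha_n^2)+o(1)$, where the $o(1)$ term occurs only for $n\le N$. In the limit $y\to0$, the final amplitudes differ from $\alpha'_n$ by at most $(A_n^2-\alpha_n^2)^{1/2}$. They are therefore within $\delta$ of $(g_n)$ in $\|\cdot\|_s$, if the parameters are chosen in the order given. ∎

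### 4.2 Synthesis of an arbitrary waveform

We normalize the target to unit energy. Then $1/\varepsilon$ is the shock distance of a sinusoid with the output power.

**Theorem 7.** *Take any two fluids with $\rho_1c_1\ne\rho_2c_2$ and $\beta_1\ne0$. Let $f$ and $g$ be waveforms with $\|f\|\ge\|g\|=1$, and let $f$ have minimal period $2\pi$. Fix $\delta>0$, $k\ge3$ and $T>100$. For all small $\varepsilon$ there is a stack of these fluids with the following properties.*

1. *Its thickness is $L\le100/\varepsilon$, and its number of layers does not depend on $\varepsilon$.*
2. *The solution of the full equations (1)–(2) is smooth in every layer for $0\le t\le T/\varepsilon$.*
3. *For $100\le\varepsilon t\le T$ and $0\le j<k$,*

$$\big|\partial_t^j[p(L,t)-\varepsilon g(t)]\big|\le\delta\varepsilon,\qquad\Big|\partial_t^j\Big[\tfrac12(p-u)(0,t)-\varepsilon\sqrt{1-\|f\|^{-2}}\,f(t)\Big]\Big|\le\delta\varepsilon .$$

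*Proof.* Put $\mu=1/\|f\|$. Proposition 6 gives a map $\Psi$, of length less than 97, with $\|\Psi(\mu f)-g\|_k<\delta/8$. Apply Lemma 3 on the compact set $\{\lambda\mu f:0\le\lambda\le1\}$. It gives a cascade of the same length, defined on that set, with $\|\mathcal C(\mu f)-g\|_k<\delta/4$.

Derivatives of order less than $k$ are bounded pointwise by $(\pi/\sqrt6)\|\cdot\|_k$. Proposition 2, with $\delta/2$ in place of $\delta$, completes the proof. ∎

The condition $\|g\|\le\|f\|$ cannot be relaxed. The stack starts at rest and conserves energy, so it cannot transmit more than the incident power for arbitrarily large $T$. The condition on the period only fixes the unit of time. Thus the theorem describes all the outputs of nonzero amplitude, with the period of the input, that can be approximated.

### 4.3 Complete generation of any harmonic

Take $f=\sin\theta$ and $g=\sin n\theta$. Theorem 7 gives conversion to the $n$th harmonic with efficiency arbitrarily close to one, and with arbitrarily small reflection.

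In this case the constant can be reduced. For a pure mode $\nu$ we have $\alpha=1$ and $R\ge\nu\sqrt{1-S}-o(1)$ in Lemma 5. The launch then takes at most $15.88/\nu$. The absorption takes at most

$$\frac{2\pi}{0.99\,\nu}\,\mathrm{artanh}\sqrt{0.4}+o(1)<\frac{4.74}{\nu}.$$

All other contributions can be made arbitrarily small, and $W$ can be taken arbitrarily close to 1. Hence **$21(1+1/n)$ shock distances suffice for every accuracy**. By (6), no cascade achieves every accuracy in fewer than $\pi$.

There is also a gain at the length used in [4]. The single triad $(1,1,2)$, realized through Lemma 3 and Proposition 2, gives a second harmonic arbitrarily close to $\tanh(\Sigma/2)$. At $\Sigma=3.3$ this is 0.929 of the input amplitude, or 86% of the power, compared with 0.75 and 56% in [4].

That classical scheme needs a length of about $2\ln(2/\delta)$ to reduce the fundamental to $\delta$. Passing through high harmonics removes the divergence.

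## 5. Conclusions

Two fluids of different impedance are enough to turn any periodic sound wave into any waveform of the same period and no greater power. Filters set the phases, phase cycling selects one triad at a time, and a Fibonacci chain with a high-frequency ladder connects any two spectra in bounded length. The reduced description is justified for the full fluid equations, with multiple reflections included.

The result is an existence theorem for lossless plane waves, and the stacks are in general not periodic. The number of layers and the admissible amplitude depend on the fluids, the waveforms, the accuracy and the observation time. We have not estimated them. We make no claim about the limit $t\to\infty$ in a fixed stack, and the lower bound (6) does not cover resonant structures in which the wave circulates. The constant 100 is not optimized. Since the construction uses very high harmonics, the effect of absorption is the main open question for applications.
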